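\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}[1]{{\textstyle\bigodot^{#1}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Binary Cubics in $G_2$ Contact Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a five-dimensional manifold with a $G_2$ contact structure, a contact form
singles out a partial connection on the spin bundle, whose partial torsion is
an invariant binary septic. We give a short proof of this theorem of Eastwood
and Moy. It rests on a count of ranks and on the fact that a square cannot
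divide a nonzero linear form. We then write both the connection and the septic
in terms of Lie brackets. As an application, the eight torsion components of a
flying saucer are obtained as the coefficients of a single polynomial.
\end{abstract}

\section{Introduction}
One way to find the Levi-Civita connection is to prove that it is unique. The
map that sends a change of metric connection to the resulting change of torsion
is injective, its source and target have the same rank, and existence follows.
The aim of this article is to treat $G_2$ contact geometry with the same economy.

In this geometry the contact distribution of a five-manifold is a bundle of
binary cubics, built from a rank two spin bundle $S$. The central result of
Eastwood and Moy \cite[Proposition~7.1]{EM} is that each scale is annihilated by
exactly one partial connection on $S$ whose partial torsion is a binary septic.
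Their proof breaks a change of connection into three irreducible spinors and
calculates the effect of each on the torsion. The result may also be extracted
from the theory of parabolic geometries \cite[Sections~4.2 and~5.2]{CS}, where
the corresponding algebra is supplied by Kostant's theorem. In the proof given
here, as Theorem~\ref{main}, there are no coefficients to calculate. An
elementary lemma on the Levi form reduces everything to the equation
\[u^2\,\Gamma_{s^3}u=s^2\,\Gamma_{u^3}s\]
between binary cubics, in which $s$, $u$, $\Gamma_{s^3}u$ and $\Gamma_{u^3}s$
are linear forms. When $s$ and $u$ are independent, both sides must vanish.

The strategy belongs to the classical theory of $G$-structures \cite{St}, where
a connection is determined by its torsion if the first prolongation of the
structure algebra is zero. That this is so for binary cubics is also known: it
underlies Bryant's connection in four dimensions \cite{B} (see \cite{K} for
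forms of higher degree). \v{C}ap and Sala\v{c} \cite{CSa} follow the same
strategy for conformally symplectic structures. The tensor $T$ of
Section~\ref{partial} is the usual contact torsion, and its cyclic symmetry is
familiar from contact projective geometry \cite{F}. Our contribution is to
combine these ideas with the divisibility argument above, and to draw from them
the bracket formul{\ae} of Sections~\ref{G2} and~\ref{scale}.

The theorem is proved in Sections~\ref{partial} and~\ref{G2}. The remaining
sections recover what \cite{EM} builds upon it. Section~\ref{scale} contains
the law for a change of scale and a closed formula for the connection.
Sections~\ref{CL} and~\ref{saucers} deal with flying saucers, whose torsion is
found in \cite[Section~9]{EM} from the consistency conditions for twenty linear
equations in twelve unknowns. We find it by multiplying two polynomials.

The only outside results used in the proofs are the Clebsch--Gordan formula
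$\Sym{j}\otimes\Sym{k}=\Sym{j+k}\oplus\Sym{j+k-2}\oplus\dots\oplus\Sym{|j-k|}$
for ${\rm SL}(2,\mathbb R)$ and Schur's lemma. Our considerations are local.
Spinor indices, where they appear, follow the conventions of \cite{PR}.

\section{Partial torsion}\label{partial}
Let $H\subset TM$ be a contact distribution on a five-manifold, and write
$\Lambda_H^k=\Lambda^kH^*$. Choose a contact form $\alpha$ and put
$\omega=\dd\alpha|_H$. Let $R$ be the Reeb field, so that $\alpha(R)=1$ and
$\dd\alpha(R,\cdot)=0$, and let $[X,Y]_H$ be the projection of $[X,Y]$ to $H$
along $R$. The kernel
\[K=\ker\big(\omega\colon\Lambda^2H\to\mathbb R\big)\]
has rank five and does not depend on $\alpha$. Its dual is the bundle
$\Lambda_{H\perp}^2$ of $2$-forms on $H$ modulo~$\omega$. The Rumin operator
$\dd_\perp\colon\Lambda_H^1\to\Lambda_{H\perp}^2$ of \cite{R} extends $\theta$
arbitrarily to a $1$-form on $M$ and restricts the exterior derivative to~$K$.

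A \emph{partial connection} obeys the usual rules for a connection, but
differentiates only along~$H$. Given a partial connection $\nabla$ on $H$,
define $T\colon\Lambda^2H\to H$ by
\[T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]_H.\]
If we extend $\theta\in\Gamma(\Lambda_H^1)$ by $\theta(R)=0$, then
\begin{equation}\label{dtheta}
\dd\theta(X,Y)=(\nabla_X\theta)(Y)-(\nabla_Y\theta)(X)+\theta(T(X,Y)).
\end{equation}
The \emph{partial torsion} is defined in \cite{EM} as the homomorphism by which
the operator $\Lambda_H^1\to\Lambda_{H\perp}^2$ induced by $\nabla$ differs
from $\dd_\perp$. By \eqref{dtheta} it is, up to sign, the transpose of $T|_K$.
We shall therefore call $T|_K$ the partial torsion. Replacing $\nabla$ by
$\nabla+\Gamma$ adds to $T$ the tensor
\[\delta\Gamma(X,Y)=\Gamma_XY-\Gamma_YX.\]

Let us call $B\colon\Lambda^2H\to H$ \emph{cyclic} if
\[\omega(B(X,Y),Z)+\omega(B(Y,Z),X)+\omega(B(Z,X),Y)=0.\]
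For example, if every $\Gamma_X$ lies in $\mathfrak{sp}(H,\omega)$, then
$\omega(\Gamma_XY,Z)$ is symmetric in $Y$ and $Z$, so $\delta\Gamma$ is cyclic.

\begin{lemma}\label{cyclic}
A cyclic tensor that vanishes on $K$ is zero.
\end{lemma}
\begin{proof}
Such a tensor has the form $B(X,Y)=\omega(X,Y)Z_0$, and cyclicity says that
$\omega\wedge\omega(Z_0,\cdot)=0$. In rank four, the wedge product with
$\omega$ is injective on $1$-forms. Hence $Z_0=0$.
\end{proof}

For use after the main theorem, we record a second example:
\begin{equation}\label{Tcyclic}
\text{if }\nabla\omega=0,\text{ then }T\text{ is cyclic.}
\end{equation}
Indeed, the cyclic sum of $X\omega(Y,Z)-\omega([X,Y]_H,Z)$ is
$\dd(\dd\alpha)(X,Y,Z)=0$. Substituting
$X\omega(Y,Z)=\omega(\nabla_XY,Z)-\omega(\nabla_XZ,Y)$ turns it into the cyclic
sum of $\omega(T(X,Y),Z)$.

\section{The spin connection in $G_2$ contact geometry}\label{G2}
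For a rank two bundle $S$, write $[w]$ for tensoring with $(\Lambda^2S)^w$. A
\emph{$G_2$ contact structure} is an identification $\Lambda_H^1=\Sym3S[-2]$
under which the Levi form spans the second summand of
\[\Lambda_H^2=\Sym4S[-3]\oplus\Lambda^0[-1].\]
A \emph{scale} is a nowhere vanishing section $\sigma$ of $\Lambda^2S$.

We shall mostly work with the dual bundle $V=S^*$, so that $H=\Sym3V[2]$. A
scale is a symplectic form $\ip su$ on $V$ and it trivialises all weights.
Elements of $H$ then become cubics in the symmetric algebra of $V$, which is
fibrewise a polynomial ring in two variables. The condition on the Levi form
says that there is a contact form $\alpha$ for which $\omega=\dd\alpha|_H$ is
given by
\begin{equation}\label{omega}
\omega(pqr,s^3)=\ip ps\ip qs\ip rs.
\end{equation}
We always use this contact form in the presence of $\sigma$.

A partial connection on $S$ induces partial connections on $V$ and on $H$. By
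Clebsch--Gordan, its partial torsion is a section of
\begin{equation}\label{target}
\Hom(K,H)=\Sym7S[-4]\oplus\Sym5S[-3]\oplus\Sym3S[-2]\oplus S[-1],
\end{equation}
whereas
\begin{equation}\label{source}
\Lambda_H^1\otimes\mathfrak{sl}(V)=\Sym5S[-3]\oplus\Sym3S[-2]\oplus S[-1].
\end{equation}

\begin{Theorem}[Eastwood--Moy]\label{main}
For each scale $\sigma$, exactly one partial connection on $S$
annihilates~$\sigma$ and has its partial torsion in $\Sym7S[-4]$. Moreover, the
$\Sym7S[-4]$-component of the partial torsion is the same for all partial
connections on $S$, and so is an invariant of the structure.
\end{Theorem}
\begin{proof}
Uniqueness allows local solutions to be patched, so we may work locally. Start
with the partial connection $\nabla$ for which some frame $e,f$ of $V$ with
$\ip ef=1$ is parallel. The partial connections annihilating $\sigma$ are then
$\nabla+\Gamma$, for $\Gamma$ a section of \eqref{source}. The change
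$\Gamma\mapsto\delta\Gamma|_K$ in partial torsion is ${\rm SL}(V)$-equivariant.
It therefore maps \eqref{source} into the last three summands of
\eqref{target}, which have the same total rank. We need only show that it is
injective.

Suppose that $\delta\Gamma|_K=0$ at some point. Since $\mathfrak{sl}(V)$
preserves \eqref{omega}, the tensor $\delta\Gamma$ is cyclic, and
Lemma~\ref{cyclic} gives $\delta\Gamma=0$. Evaluating on two cubes $s^3$ and
$u^3$, we obtain
\[u^2\,\Gamma_{s^3}u=s^2\,\Gamma_{u^3}s.\]
If $s$ and $u$ are independent, then $s^2$ divides the linear form
$\Gamma_{s^3}u$, which must be zero. Such $u$ span $V$ and cubes span $H$, so
$\Gamma=0$.

Finally, any two partial connections on $S$ differ by a section of
$\Lambda_H^1\otimes\End S$, and this bundle has no summand of type $\Sym7$.
\end{proof}

We call this the \emph{preferred} partial connection of $\sigma$, and we call
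the invariant septic the \emph{torsion} of the structure. (It is the harmonic
curvature of the associated parabolic geometry \cite[Section~4.2.8]{CS}, but we
shall not use this.)

The torsion can be found without any connection. The bivector $s^3\wedge s^2t$
lies in $K$ by \eqref{omega}. It is linear in $t$ and vanishes for $t=s$, so it
is $\ip st$ times a quartic in $s$. Hence
\begin{equation}\label{tau}
\omega\big(T(s^3,s^2t),s^3\big)=\ip st\,\tau(s^7)
\end{equation}
defines a linear form $\tau$ on $\Sym7V$. The map $T|_K\mapsto\tau$ is
equivariant and nonzero, so it is the projection onto the first summand of
\eqref{target}, in a normalisation that we now adopt.

\begin{prop}\label{bracket}
Let $s$ and $t$ be sections of $V$, and put $\theta=\omega(\cdot,s^3)$. Then
\[\ip st\,\tau(s^7)=-\dd\alpha\big([s^3,s^2t],s^3\big)
=(\dd_\perp\theta)(s^3\wedge s^2t).\]
\end{prop}
\begin{proof}
By \eqref{omega}, $\theta$ annihilates every cubic divisible by $s$. By the
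Leibniz rule, this includes $\nabla_{s^3}(s^2t)$ and $\nabla_{s^2t}(s^3)$, so
only the bracket survives in \eqref{tau}. It also includes $s^3$ and $s^2t$, so
$\dd\theta(s^3,s^2t)=-\theta([s^3,s^2t]_H)$.
\end{proof}

Formul{\ae} for this septic in an adapted frame or coframe were given earlier
by The \cite[Theorem~4.1]{T} and by Eastwood and Nurowski \cite[Appendix]{EN}.

\section{Change of scale and a Koszul formula}\label{scale}
The following law is stated in \cite[Proposition~7.2]{EM}, where its proof is
left out. It too is conveniently checked on cubes.

\begin{prop}\label{change}
If $\widehat\sigma=\Omega^{-1}\sigma$ and $\Upsilon=\Omega^{-1}\dd\Omega|_H$,
then the preferred partial connections on $S$ are related by
\begin{equation}\label{law}
\widehat\nabla_{ABC}\phi_D=\nabla_{ABC}\phi_D+\Upsilon_{ABC}\phi_D
-\Upsilon_{D(AB}\phi_{C)}.
\end{equation}
\end{prop}
\begin{proof}
Take \eqref{law} as the definition of $\widehat\nabla=\nabla+\Gamma$, and
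continue to trivialise weights by $\sigma$. On $V$ we have
$\Gamma_{s^3}u=\Upsilon(s^2u)s-\Upsilon(s^3)u$, which has trace
$-\Upsilon(s^3)$. Thus $\widehat\nabla\sigma=\Upsilon\sigma$, and so
$\widehat\nabla\widehat\sigma=0$. On $H=\Sym3V[2]$ the weight contributes
$2\Upsilon$, whence
\[\Gamma_{s^3}(u^3)=3\Upsilon(s^2u)\,su^2-\Upsilon(s^3)\,u^3.\]
By the binomial theorem in $\bigodot V\otimes\bigodot V$,
\[\delta\Gamma(s^3,u^3)
=-(\Upsilon\otimes{\rm id})\big((s\otimes u-u\otimes s)^3\big).\]
Now $s\otimes u-u\otimes s$ is $\ip su$ times a fixed tensor, and
$\ip su^3=\omega(s^3,u^3)$. So $\delta\Gamma=\omega\otimes Z_0$ for some
$Z_0\in H$, and this vanishes on $K$. The partial torsion is unchanged, and
Theorem~\ref{main} identifies $\widehat\nabla$ as the preferred partial
connection of $\widehat\sigma$.
\end{proof}

On $S[w]$, the right hand side of \eqref{law} gains the term
$w\Upsilon_{ABC}\phi_D$. Symmetrising or contracting, we recover the invariance
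of the twistor operator $\nabla_{(ABC}\phi_{D)}$ for $w=0$ and of the Dirac
operator $\nabla_{AB}{}^C\phi_C$ for $w=-\frac43$.

Like the Levi-Civita connection, the preferred partial connection has an
expression in Lie brackets. It comes from the same pair of cubes that gave
uniqueness.

\begin{prop}\label{koszul}
For all sections $s$ and $u$ of $V$, the preferred partial connection satisfies
\begin{align}
3\ip su^2\ip{\nabla_{s^3}u}{s}
&=\dd\alpha\big([s^3,u^3],s^3\big)+3\ip su\,\tau(s^5u^2),\label{k1}\\
\ip su^2\ip{\nabla_{s^3}u}{u}
&=\dd\alpha\big([s^3,u^3],s^2u\big)+3\ip su\,\tau(s^4u^3).\label{k2}
\end{align}
\end{prop}
\begin{proof}
Define $T_0\colon\Lambda^2H\to H$ by
$\omega(T_0(s^3,u^3),Z)=3\ip su\,\tau(s^2u^2Z)$. This makes sense because the
right hand side is skew in $s,u$ and cubic in each. Since $T_0$ depends
linearly and equivariantly on $\tau$, Schur's lemma shows that $T_0|_K$ lies in
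the first summand of \eqref{target}, and that the cyclic sum of $T_0$, an
element of $\Lambda_H^3\cong\Sym3V$, is zero. Putting $u=s+\lambda t$ and
taking the coefficient of $\lambda$ shows that $T_0$ satisfies \eqref{tau}.
Thus $T_0|_K=T|_K$, and so $T=T_0$ by \eqref{Tcyclic} and Lemma~\ref{cyclic}.
In other words,
\[3u^2\,\nabla_{s^3}u-3s^2\,\nabla_{u^3}s=[s^3,u^3]_H+T_0(s^3,u^3).\]
Pair this with $s^3$ and with $s^2u$, using \eqref{omega}. The second term on
the left drops out because the plane $s^2V$ is null for $\omega$.
\end{proof}

Together with Proposition~\ref{bracket}, these equations determine
$\nabla_{s^3}u$ wherever $\ip su\neq0$, and hence determine $\nabla$. In
particular, if $\phi=\ip u\cdot\in\Gamma(S)$, then
$\ip{\nabla_{s^3}u}s=s^As^Bs^Cs^D\nabla_{(ABC}\phi_{D)}$. So \eqref{k1}
expresses the twistor operator in Lie brackets, without first choosing a
connection.

\section{Legendrean contact geometry}\label{CL}
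A \emph{Legendrean contact structure} is a splitting $H=E\oplus F$ into rank
two subbundles that are null for $\omega$. We write $P,P'$ for sections of $E$
and $Q,Q'$ for sections of $F$. Subscripts $E$ and $F$ denote components in
$TM=E\oplus F\oplus\mathbb RR$. The obstructions to the integrability of $E$
and $F$ form a tensor $N\colon\Lambda^2H\to H$, given by
\[N(P,P')=-[P,P']_F,\qquad N(Q,Q')=-[Q,Q']_E,\qquad N(P,Q)=0.\]
To state the flying saucer formula we need the partial connection of
\cite[Proposition~8.2]{EM}. We include its standard construction, in the manner
of Tanaka and Webster (cf.\ \cite[Section~5.2]{CS} and \cite[Section~6]{A}).

\begin{prop}\label{legendrean}
For each contact form, exactly one partial connection on $H$ preserves $E$, $F$
and $\omega$ and has partial torsion $N|_K$. It satisfies $T=N$.
\end{prop}
\begin{proof}
Set $\nabla_PQ=[P,Q]_F$ and $\nabla_QP=[Q,P]_E$. Since $\omega$ pairs $E$ and
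$F$ perfectly, the condition $\nabla\omega=0$ then defines $\nabla_PP'\in E$
and $\nabla_QQ'\in F$. By construction $T(P,Q)=0$, so \eqref{Tcyclic} gives
$\omega(T(P,P'),Q)=0$. Hence $T(P,P')$ equals its $F$-component, which is
$N(P,P')$. The same argument applies to $T(Q,Q')$.

If $\nabla+\Gamma$ is another solution, then $\delta\Gamma=0$ by
Lemma~\ref{cyclic}. Thus $\Gamma_PQ=\Gamma_QP\in F\cap E=0$, and $\Gamma=0$ by
duality.
\end{proof}

Use $\omega$ to identify $F$ with $E^*$. Vectors in $H$ and $1$-forms on $H$
become pairs $X=(P^A,Q_A)$ and $\theta=(\xi_A,\eta^A)$, with
\[\omega(X,X')=P^AQ'_A-P'^AQ_A,\qquad\theta(X)=\xi_AP^A+\eta^AQ_A,\qquad
\nabla_X=P^A\nabla_A+Q_A\bar\nabla^A.\]
Indices are moved by $P^A=\epsilon^{AB}P_B$ and $P_B=P^A\epsilon_{AB}$, where
$\epsilon_{AB}$ is the tautological, and hence parallel, skew form on $E$ with
values in $\Lambda^2E$. Define $\Pi_A$ and $\Sigma^A$ by
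$N(P,P')=P_BP'^B\,\Pi_A$ and $N(Q,Q')=Q_BQ'^B\,\Sigma^A$. For
$X\wedge X'\in K$, equation \eqref{dtheta} now reads
\begin{equation}\label{rumin}
\begin{split}
(\dd_\perp\theta)(X\wedge X')={}&P_BP'^B\big(\nabla_A\xi^A+\Pi_A\eta^A\big)
+Q_BQ'^B\big(\bar\nabla_A\eta^A+\Sigma^A\xi_A\big)\\
&+\big(P^AQ'_B-P'^AQ_B\big)\big(\nabla_A\eta^B-\bar\nabla^B\xi_A\big).
\end{split}
\end{equation}

\section{The torsion of a flying saucer}\label{saucers}
We recall the construction of \cite[Section~9]{EM}, which generalises that
of~\cite{EN}. On a Legendrean contact manifold, introduce line bundles
$\Lambda^0[j,k]$, with weights adding under tensor product, so that
$\Lambda^0[-1,-1]$ is the bundle of contact forms and
$\Lambda^0[3,-1]=\Lambda^2E$. A contact form trivialises $\Lambda^0[j,j]$, and
Proposition~\ref{legendrean} then equips every $\Lambda^0[j,k]$ with a partial
connection.

Let $o_A\in\Gamma(E^*[2,-1])$ and $\iota^A\in\Gamma(E[-2,1])$ satisfy
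$o_A\iota^A=1$. Put $S=\Lambda^0[0,1]\oplus\Lambda^0[1,0]$ and identify
$\Sym3S$ with $\Lambda_H^1[2,2]$ by
\[(x,y,z,w)\longmapsto
\big(xo_A-\tfrac1{\sqrt3}y\iota_A,\ w\iota^A-\tfrac1{\sqrt3}zo^A\big).\]
The cube of $(a,b)\in S$ has components $(a^3,3a^2b,3ab^2,b^3)$, so it is the
$1$-form $\theta=(\xi_A,\eta^A)$ with
\begin{equation}\label{cube}
\xi_A=a^3o_A-\sqrt3\,a^2b\,\iota_A,\qquad
\eta^A=b^3\iota^A-\sqrt3\,ab^2o^A.
\end{equation}
For two such cubes, $\xi_A\eta'^A-\xi'_A\eta^A=(ab'-a'b)^3$. The identification
is therefore compatible with the Levi form and defines a $G_2$ contact
structure.

\begin{Theorem}\label{saucer}
Up to a universal nonzero constant, the torsion of this structure is the septic
\begin{equation}\label{septic}
\psi_7a^7-\sqrt3\,\psi_6a^6b+\sqrt3\,\psi_2a^5b^2-3\psi_3a^4b^3+3\psi_4a^3b^4
-\sqrt3\,\psi_5a^2b^5-\sqrt3\,\psi_1ab^6+\psi_0b^7,
\end{equation}
where
\begin{align*}
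\psi_0&=\Pi_A\iota^A,\\
\psi_1&=\Pi_Ao^A-\tfrac2{\sqrt3}\iota^A(\nabla_A\iota^B)\iota_B,\\
\psi_2&=\iota_A(\bar\nabla^Ao_B)o^B+o_A(\bar\nabla^Ao_B)\iota^B
 -\bar\nabla_Ao^A+2o_A(\bar\nabla^A\iota_B)o^B,\\
\psi_3&=\iota_A(\bar\nabla^A\iota_B)o^B+o_A(\bar\nabla^A\iota_B)\iota^B
 -\tfrac13\bar\nabla_A\iota^A+\tfrac23\iota_A(\bar\nabla^Ao_B)\iota^B
 +\tfrac2{\sqrt3}o^A(\nabla_Ao^B)o_B,\\
\psi_4&=o^A(\nabla_Ao^B)\iota_B+\iota^A(\nabla_Ao^B)o_B-\tfrac13\nabla^Ao_A
 +\tfrac23o^A(\nabla_A\iota^B)o_B
 +\tfrac2{\sqrt3}\iota_A(\bar\nabla^A\iota_B)\iota^B,\\
\psi_5&=o^A(\nabla_A\iota^B)\iota_B+\iota^A(\nabla_A\iota^B)o_B
 -\nabla^A\iota_A+2\iota^A(\nabla_Ao^B)\iota_B,\\
\psi_6&=\Sigma^A\iota_A+\tfrac2{\sqrt3}o_A(\bar\nabla^Ao_B)o^B,\\
\psi_7&=\Sigma^Ao_A.
\end{align*}
In particular, the torsion is zero if and only if all eight $\psi_i$ vanish.
\end{Theorem}
\begin{proof}
We apply Proposition~\ref{bracket} to the cube \eqref{cube}. We have
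$\theta=\omega(X,\cdot)$ for $X=(\eta^A,-\xi_A)$, so $X$ is a constant multiple
of $s^3$, where $s\in V$ corresponds to $(a,b)$ under the skew form. For a
frame with $\ip ef=1$ we have $s^3\wedge s^2t=\ip st\,s^2e\wedge s^2f$. Hence
$\tau(s^7)$ is a nonzero constant multiple of
$(\dd_\perp\theta)(\partial_aX\wedge\partial_bX)$. As $\tau$ is a tensor, we
may suppose that $\nabla a=\nabla b=0$ at the point in question. Now
\begin{align*}
\partial_aX&=\big({-\sqrt3}\,b^2o^A,\ -3a^2o_A+2\sqrt3\,ab\,\iota_A\big),\\
\partial_bX&=\big(3b^2\iota^A-2\sqrt3\,ab\,o^A,\ \sqrt3\,a^2\iota_A\big).
\end{align*}
Substituting these two vectors into \eqref{rumin} and dividing by $-3\sqrt3$
gives
\begin{equation}\label{Phi}
b^4\big(\nabla_A\xi^A+\Pi_A\eta^A\big)
+a^4\big(\bar\nabla_A\eta^A+\Sigma^A\xi_A\big)
+W^A{}_B\big(\nabla_A\eta^B-\bar\nabla^B\xi_A\big),
\end{equation}
where
\[W^A{}_B=2a^3b\,o^Ao_B-\sqrt3\,a^2b^2\big(o^A\iota_B+\iota^Ao_B\big)
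+2ab^3\iota^A\iota_B.\]
By \eqref{cube}, the derivatives in \eqref{Phi} are
\begin{gather*}
\nabla_A\xi^A=-a^3\nabla^Ao_A+\sqrt3\,a^2b\,\nabla^A\iota_A,\qquad
\bar\nabla_A\eta^A=b^3\bar\nabla_A\iota^A-\sqrt3\,ab^2\bar\nabla_Ao^A,\\
\nabla_A\eta^B-\bar\nabla^B\xi_A=-a^3\bar\nabla^Bo_A
+\sqrt3\,a^2b\,\bar\nabla^B\iota_A-\sqrt3\,ab^2\nabla_Ao^B+b^3\nabla_A\iota^B.
\end{gather*}
Collecting powers of $a$ and $b$ in \eqref{Phi} yields \eqref{septic} term by
term.
\end{proof}

The $\psi_i$ are exactly the eight obstructions of \cite[Section~9]{EM}, with
the same numbering. Their independence of the contact form needs no separate
check, since they are the coefficients of the invariant septic of
Theorem~\ref{main}.

\end{document}
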